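\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Theorem~\ref{main}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sal}{\mathbb{S}}
\newcommand{\USal}{\widetilde{\mathbb{S}}}
\newcommand{\cat}{\mathrm{CAT}(0)}
\newcommand{\unt}{\mathcal{U}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\jj}{\mathfrak{j}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Sep}{Sep}
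\DeclareMathOperator{\Hom}{Hom}
\renewcommand{\emptyset}{\varnothing}

\title{Spatial cube complexes through hyperplane stabilizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abgrall identified the Charney--Stambaugh--Vogtmann spine of untwisted outer space of a right-angled Artin group with the nerve of the category of spatial cube complexes. We give a shorter proof of this theorem. It takes place in the universal cover and rests on a description of strong collapses onto the Salvetti complex in terms of hyperplane stabilizers.
\end{abstract}

\maketitle

\section{Introduction}

A right-angled Artin group $A=A_\Gamma$ acts freely and cocompactly on a $\cat$ cube complex, the universal cover $\USal$ of its Salvetti complex $\Sal$. Its outer automorphism group has a finite generating set, due to Servatius and Laurence (\cite{servatius}, \cite{laurence}). Discarding the transvections between commuting generators leaves generators for the \emph{untwisted subgroup} $\unt(A)$. By a theorem of Fioravanti (\cite{fioravanti}), this subgroup consists of the automorphisms that coarsely preserve the median of $\USal$.

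Extending the work of Culler and Vogtmann on free groups (\cite{cv}), Charney, Stambaugh and Vogtmann (\cite{csv}) built a contractible simplicial complex $K_\Gamma$ with a proper cocompact action of $\unt(A)$, the \emph{spine of untwisted outer space}. Its vertices are marked \emph{blow-ups} of $\Sal$, which are cube complexes assembled from families of partitions of the generators. Abgrall (\cite{abgrall}) found a description of $K_\Gamma$ that does not mention partitions. It uses the following notions.

\begin{defi}[see Definitions~\ref{defstrong}, \ref{defspatial} and \ref{defnerve}]
The collapse of an invariant family $\HH$ of hyperplanes is \emph{strong} if any two distinct translates of an element of $\HH$ are separated by a hyperplane outside $\HH$. A free cocompact action of $A$ on a $\cat$ cube complex is \emph{cospatial} if its quotient is not a subdivision and each hyperplane survives some strong collapse whose range has quotient $\Sal$. The action is \emph{untwisted} if it induces the standard coarse median on $A$. The complex $\mathcal N$ is the nerve of the category of untwisted cospatial actions and strong collapses, taken up to equivariant isomorphism.
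\end{defi}

The purpose of this paper is to give a simpler proof of the main result of \cite{abgrall} (Theorem~5.14 there).

\begin{mainthm}
Precomposition defines an action of $\unt(A_\Gamma)$ on untwisted cospatial actions, and hence an action on $\mathcal N$ by combinatorial isomorphisms. The complexes $K_\Gamma$ and $\mathcal N$ are isomorphic, by an $\unt(A_\Gamma)$-equivariant isomorphism that preserves the order on vertices.
\end{mainthm}

Our starting point is that a collapse onto $\USal$ is strong exactly when each standard generator stabilizes all the hyperplanes transverse to its own (Lemma~\ref{criterion}). Hyperplane stabilizers are then generated by standard generators, and comparing two collapses of one complex becomes a question about exponent sums. This shortens the proof in three places.
\begin{itemize}
\item That every collapse of a blow-up onto $\Sal$ is strong follows in a few lines from the form of the centralizer of a generator (Proposition~\ref{allstrong}). This replaces the iterated path surgery of \cite[Section~4]{abgrall}, and the classification of tree-like families \cite[Theorem~4.11]{csv} on which that section depends.
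\item The partitions read off a cospatial action are shown to be thick, distinct and compatible by a single lemma (Lemma~\ref{key}). We never need to prove that spatial complexes are special.
\item Uniqueness of arrows comes from the action of one element of length two (Lemma~\ref{unique}).
\end{itemize}

Several ideas come from earlier work. Reading a partition off a collapsed hyperplane goes back to \cite[Section~4]{csv}. Bregman, Charney and Vogtmann spell this out in \cite[Section~3]{bcvfinite}, where they also note that subdividing a blow-up creates repeated or singleton partitions. From \cite{abgrall} we keep the overall plan and the use of a second collapse to find basepoints. One implication of Lemma~\ref{criterion} is a form of \cite[Lemma~3.10]{abgrall}. The pair of generators used in Lemma~\ref{unique} also appears in \cite[Lemma~5.11]{abgrall}, and a similar pair in \cite[Section~5.5]{bregman}. No result of \cite{abgrall} is used in our proofs.

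Section~2 states the results we quote: standard facts on cube complexes and right-angled Artin groups, the construction of blow-ups, and Fioravanti's theorem. Section~3 studies strong collapses onto $\USal$, and Section~4 applies this to blow-ups. Section~5 identifies spatial cube complexes with blow-ups and proves the theorem.

\section{Background}

\subsection{\texorpdfstring{$\cat$}{CAT(0)} cube complexes}

We use the following standard facts freely (see \cite{sageev}, \cite{roller}, \cite{wise}). Let $Z$ be a $\cat$ cube complex, with the combinatorial metric $d$ and the median $\mu$ on its vertices. The carrier $N(H)$ of a hyperplane $H$ and its two halfspaces $\hh,\hh^*$ are convex subcomplexes, and $N(H)\cong (N(H)\cap\hh)\times[0,1]$. A hyperplane \emph{crosses} a subcomplex if it is dual to one of its edges. The hyperplanes of a convex subcomplex are the traces of those that cross it.

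Distinct hyperplanes $H,K$ are \emph{transverse}, written $H\pitchfork K$, if $K$ crosses $N(H)$. Equivalently, each halfspace of $H$ meets each halfspace of $K$. The edges at a vertex are dual to distinct hyperplanes, and a set of them spans a cube exactly when their hyperplanes are pairwise transverse. Finitely many convex subcomplexes that meet pairwise have a common vertex (the Helly property). We write $\Sep(D\mid D')$ for the set of hyperplanes separating two convex subcomplexes $D,D'$. There are always vertices of $D$ and $D'$ separated by these hyperplanes only.

A finite \emph{pocset} is a finite poset with an order-reversing involution $P\mapsto P^*$ such that $P$ and $P^*$ are incomparable. Consider the ways of choosing one element from each pair $\{P,P^*\}$ so that no two chosen elements satisfy $P\leq Q^*$. These are the vertices of a $\cat$ cube complex, the \emph{dual} of the pocset, in which edges join choices that differ in one pair. The dual has one hyperplane for each pair $\{P,P^*\}$, separating the vertices that choose $P$ from those that choose $P^*$.

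\begin{defi}
Let $\HH$ be a set of hyperplanes of $Z$. The \emph{collapse} of $\HH$ is the restriction quotient $c\colon Z\to Y$ of \cite{cs} determined by the hyperplanes outside $\HH$. We say that these hyperplanes \emph{survive}.
\end{defi}

The complex $Y$ is $\cat$. The map $c$ is surjective, projects each cube along the directions dual to $\HH$, preserves medians and has convex fibres (see \cite[Theorem~4.4]{hk}, \cite[Proposition~2.20]{fioravanti}). Taking preimages identifies the halfspaces of $Y$ with those of the surviving hyperplanes. We therefore regard the hyperplanes of $Y$ as hyperplanes of $Z$, which respects transversality. A composition of collapses is a collapse.

Suppose that $G$ acts freely on $Z$ and preserves $\HH$. Then $G$ acts on $Y$, and $c$ is equivariant. As fibres are connected, $Y/G$ is obtained from $Z/G$ by projecting each cube along the directions dual to $\HH/G$. This is the notion of collapse used in \cite{csv}. The map $Z/G\to Y/G$ is a homotopy equivalence if and only if $G$ acts freely on $Y$. Indeed, for a free action it is a $\pi_1$-isomorphism of aspherical complexes, whereas an element fixing a point of $Y$ is represented by a loop that is sent to a point.

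For a hyperplane $H$ and $g\in G$, let $\chi_H(g)\in\ZZ/2$ be the parity of the number of translates of $H$ that separate a vertex $z$ from $gz$. This is independent of $z$ and defines a homomorphism $\chi_H\colon G\to\ZZ/2$. It depends only on the orbit of $H$, and it is unchanged by an equivariant collapse in which $H$ survives.

\subsection{Untwisted outer space}

Fix a finite simple graph $\Gamma$ with vertex set $V\neq\emptyset$, and put $A=A_\Gamma$. The elements of $V^\pm=V\sqcup V^{-1}$ are called \emph{letters}. The link $\lk(a)$ of a letter $a$ is the set of letters other than $a^{\pm1}$ that commute with $a$. By \cite{servatius}, the centralizer of $a$ is $\gen a\times\gen{\lk(a)}$.

The complex $\USal$ has vertex set $A$ and edges $[g,ga]$ for $a\in V^\pm$. The edges parallel to $[1,a]$ are the $[g,ga]$ with $g\in\gen{\lk(a)}$, and $\gen{\lk(a)}$ is the stabilizer of their hyperplane. The hyperplanes dual to $[1,a]$ and $[1,x]$ are transverse exactly when $x\in\lk(a)$.

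A free action of $A$ on a $\cat$ cube complex is \emph{Salvetti-like} if its quotient is isomorphic to $\Sal$. Such an action is the standard action on $\USal$ precomposed with an automorphism of $A$. In particular it is simply transitive on vertices, no element exchanges the halfspaces of a hyperplane (there are no \emph{inversions}), and no hyperplane is transverse to one of its translates. A \emph{step across} a hyperplane $K$ is an element of $A$ sending one endpoint of an edge dual to $K$ to the other.

\begin{lm}\label{salvetti}
Let $t$ be a step across a hyperplane $K$ in a Salvetti-like action.
\begin{enumerate}
\item The steps across $K$ are $t$ and $t^{-1}$, and they commute with $\Stab(K)$.
\item The element $t$ stabilizes every hyperplane transverse to $K$.
\item We have $\chi_K(t)=1$, and the $\chi_J$, for $J$ a hyperplane, span $\Hom(A,\ZZ/2)$.
\end{enumerate}
\end{lm}

\begin{proof}
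We may assume that the action is standard, that $t$ is a letter $a$, and that $K$ is dual to $[1,a]$. Then (1) follows from the description of the edges dual to $K$. A hyperplane transverse to $K$ is dual to some $[g,gx]$ with $g\in\gen{\lk(a)}$ and $x\in\lk(a)$, and $a$ sends this edge to the opposite side of a square. This gives (2). The $\chi_J$ are the exponent sums of the generators modulo $2$, which gives (3).
\end{proof}

We now recall blow-ups, following \cite[Section~3]{csv} as amended in \cite[Section~2]{bcv}.

\begin{defi}\label{defwhitehead}
A partition $\bP$ of $V^\pm$ into two \emph{sides} $P,P^*$ and a \emph{link} $\lk(\bP)$ \emph{splits} a letter $a$ if $a$ and $a^{-1}$ lie in opposite sides. It is a \emph{Whitehead partition} if:
\begin{enumerate}
\item it splits a letter $b$, called a \emph{basepoint}, with $\lk(b)=\lk(\bP)$;
\item $\lk(a)\subseteq\lk(\bP)$ for every split letter $a$;
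\item $y\notin\lk(x)$ for all $x\in P$ and $y\in P^*$;
\item each side has at least two elements.
\end{enumerate}
A \emph{label} is a letter or a Whitehead partition, and a letter is its own basepoint. Two labels are \emph{adjacent} if a basepoint of one is in the link of the other. Two Whitehead partitions are \emph{compatible} if they are adjacent, or if exactly one of the four intersections of their sides is empty.
\end{defi}

For sides $P,Q$ of Whitehead partitions $\bP,\bQ$ we have (compare \cite[Lemma~3.4]{csv})
\begin{equation}\label{nest}
P\subseteq Q^*\iff P\cap Q=\emptyset\text{ and $\bP,\bQ$ are not adjacent.}
\end{equation}
The forward implication holds because $P$ contains a basepoint. Conversely, a basepoint $q\in Q$ of $\bQ$ must lie in $P^*$, so $P$ misses $\lk(q)=\lk(\bQ)$ by (3). The right side of \eqref{nest} is symmetric, so the sides of a family of Whitehead partitions form a pocset under inclusion.

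\begin{defi}\label{defblowup}
Let $\Pi$ be a set of pairwise compatible Whitehead partitions. A \emph{region} is a choice of one side of each partition in $\Pi$, such that the chosen sides of non-adjacent partitions intersect. The \emph{blow-up} $\Sal^\Pi$ has the regions as vertices, and has the following cells.
\begin{itemize}
\item An edge labelled $\bP$ joins any two regions that differ only at $\bP$. We orient it towards a fixed side of $\bP$.
\item An edge labelled $a\in V^\pm$ starts at each region that chooses all the sides containing $a$. It ends at the region obtained by switching the partitions that split $a$. Its reverse is labelled $a^{-1}$.
\item A set of edges at a vertex spans a cube, which is then unique, exactly when their labels are pairwise adjacent. Parallel edges of a cube have the same oriented label.
\end{itemize}
\end{defi}

A family of hyperplanes of $\Sal^\Pi$ is \emph{tree-like} if their carriers embed as products with the dual edge, and their collapse is a homotopy equivalence onto a complex isomorphic to $\Sal$. We quote three properties of the construction from \cite[Sections~3 and~4]{csv}; see also \cite[Section~3.2]{bcvfinite}.
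\begin{enumerate}
\item[(B1)] $\Sal^\Pi$ is a connected locally $\cat$ cube complex, with one hyperplane for each element of $V\sqcup\Pi$.
\item[(B2)] The hyperplanes labelled by $\Pi$ form a tree-like family. Their collapse is the \emph{canonical collapse} $c_\Pi\colon\Sal^\Pi\to\Sal$, which preserves the labels in $V^\pm$. Collapsing only those labelled by $\Pi\setminus\{\bP\}$ gives $\Sal^{\{\bP\}}$.
\item[(B3)] If $b$ is a basepoint of $\bP$, an automorphism of $\Sal^{\{\bP\}}$ exchanges the hyperplanes labelled $\bP$ and $b$.
\end{enumerate}

\begin{defi}\label{defspine}
A \emph{marking} of $\Sal^\Pi$ is an isomorphism $m\colon\pi_1\Sal^\Pi\to A$, up to conjugacy. It is \emph{untwisted} if $[m\circ(c_\Pi)_*^{-1}]\in\unt(A)$. Consider blow-ups with untwisted markings, up to marking-preserving isomorphism. One lies above another if there is a marking-preserving collapse of a subfamily of a tree-like family from the first to the second. The \emph{spine} $K_\Gamma$ is the simplicial complex of this poset, and $\unt(A)$ acts on it by composition with markings.
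\end{defi}

Our edges labelled by letters are oriented oppositely to those of \cite{csv}. This changes $c_\Pi$ by the inversion of all generators, which is untwisted, so it has no effect on $K_\Gamma$.

\begin{thm}[{\cite[Proposition~A]{fioravanti}}]\label{cmp}
An automorphism $\varphi$ of $A$ represents an element of $\unt(A)$ if and only if the distance in $\USal$ between $\varphi(\mu(g_1,g_2,g_3))$ and $\mu(\varphi(g_1),\varphi(g_2),\varphi(g_3))$ is bounded independently of $g_1,g_2,g_3\in A$.
\end{thm}

\section{Collapses onto the Salvetti complex}

From now on, actions of $A$ on $\cat$ cube complexes are combinatorial, free and cocompact, and collapses are equivariant. A \emph{Salvetti collapse} is a collapse with Salvetti-like range.

\begin{defi}\label{defstrong}
The collapse of an invariant family $\HH$ is \emph{strong} if, for all $H\in\HH$ and $g\in A$, the inclusion $\Sep(N(H)\mid gN(H))\subseteq\HH$ implies $gH=H$.
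\end{defi}

The inclusion in this definition holds exactly when the images of $N(H)$ and $gN(H)$ under the collapse share a vertex. If the collapse of $\HH$ is strong, then so is the collapse of any invariant subfamily.

\begin{lm}\label{criterion}
For a Salvetti collapse $c$, the following are equivalent.
\begin{enumerate}
\item The collapse $c$ is strong.
\item For each collapsed $H$, every element of $A$ sending a vertex of $c(N(H))$ to a vertex of $c(N(H))$ stabilizes $H$.
\item For each surviving $K$, a step across $K$ stabilizes every hyperplane transverse to $K$.
\end{enumerate}
\end{lm}

\begin{proof}
Condition (2) restates (1). The subcomplex $c(N(H))$ is connected and $A$ is simply transitive on the vertices of the range, so it suffices to check (2) on adjacent vertices. The elements to be checked are then the steps across the surviving hyperplanes transverse to $H$. Thus (2) is the case of (3) in which the transverse hyperplane is collapsed. The other case always holds, by Lemma~\ref{salvetti}(2).
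\end{proof}

\begin{nota}\label{setup}
Let $c$ be a Salvetti collapse with domain $Z$. After precomposing the actions with an automorphism of $A$, its range is $\USal$ with the standard action. We then say that $c$ is \emph{normalized}, and use the following notation.

Put $C=c^{-1}(1)$. This is a finite convex subcomplex, whose translates are disjoint and contain all the vertices of $Z$. The hyperplanes crossing $C$ are called \emph{inner}. For a letter $a$, let $H_a$ be the hyperplane separating $C$ from $aC$, and let $\hh_a$ be its halfspace containing $aC$. Note that $a\hh_{a^{-1}}^*=\hh_a$.

Let $\W$ be the finite set of hyperplanes whose carrier meets $C$. It consists of the inner hyperplanes and the $H_a$. Any hyperplane, and any pair of transverse hyperplanes, can be translated into $\W$. For $H\in\W$ with halfspaces $\hh,\hh^*$, put
\[
P(\hh)=\{a\in V^\pm:\hh_a\subseteq\hh\},\qquad L(H)=\{a\in V^\pm: H_a\pitchfork H\}.
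\]
If $H\neq H_a$ and $a\notin L(H)$, then $N(H)\subseteq\hh_a^*$, because $N(H)$ meets $C$. In that case $\hh_a$ and $N(H_a)$ lie in one and the same halfspace of $H$. It follows that
\[
V^\pm=P(\hh)\sqcup P(\hh^*)\sqcup L(H).
\]
We call this the \emph{partition of $H$}, with link $L(H)$, and say that $H$ \emph{splits} a letter when its partition does. For example, $P(\hh_a)=\{a\}$ and $L(H_a)=\lk(a)$, so $H_a$ splits only $a^{\pm1}$.
\end{nota}

For the rest of this section, $c$ is normalized and strong, and the action on $Z$ has no inversions.

\begin{lm}\label{stab}
Let $H\in\W$.
\begin{enumerate}
\item The set $L(H)$ is closed under inversion and generates $\Stab(H)$.
\item If a halfspace $\hh$ of $H$ meets $C$, then every vertex of $N(H)\cap\hh$ lies in $\Stab(H)\cdot C$.
\item If $H$ is inner, then no other translate of $H$ is in $\W$.
\end{enumerate}
\end{lm}

\begin{proof}
For $H=H_a$, statements (1) and (2) can be read in $\USal$. Let $H$ be inner and put $D=c(N(H))$, so that $1\in D$. By Lemma~\ref{criterion}(2), the vertex set of $D$ is $\Stab(H)$. This gives (2). It also gives (3), since $gH\in\W$ implies $g^{-1}\in D$.

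Each $a\in L(H)$ stabilizes $H$ by Lemma~\ref{criterion}(3). Hence $H$ is transverse to $a^{-1}H_a=H_{a^{-1}}$, that is, $a^{-1}\in L(H)$. Every edge of $D$ is a $\Stab(H)$-translate of an edge $[1,a]$ of $D$, and then $a\in L(H)$. As $D$ is connected, $L(H)$ generates $\Stab(H)$.
\end{proof}

\begin{lm}\label{split}
Let $a$ be a letter and $H,K\in\W$.
\begin{enumerate}
\item If $H$ splits $a$ and $a\in L(K)$, then $H\pitchfork K$.
\item A vertex $x\in C$ has a neighbour in $aC$ if and only if it lies in every halfspace $\hh$ of an inner hyperplane with $a\in P(\hh)$. If this neighbour is $ay$, then the hyperplanes separating $x$ from $y$ are the inner hyperplanes that split $a$.
\item $H$ splits $a$ if and only if $\chi_H(a)=1$.
\end{enumerate}
\end{lm}

\begin{proof}
(1) Both $a$ and $a^{-1}$ are in $L(K)$. So each halfspace of $K$ meets $\hh_a$ and $\hh_{a^{-1}}$, which lie in opposite halfspaces of $H$.

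(2) The vertex $x$ has a neighbour in $aC$ when $x\in N(H_a)$, that is, when no hyperplane separates $x$ from $N(H_a)$. Such a hyperplane would be inner, since $N(H_a)$ meets $C$. For a halfspace $\hh$ of an inner hyperplane, $N(H_a)\subseteq\hh$ is equivalent to $a\in P(\hh)$. This proves the first claim.

Now $y\in C\cap N(H_{a^{-1}})$. Let $J$ be inner. If $a\notin L(J)$, then $x$ lies in the halfspace of $J$ whose side contains $a$, and $y$ in the one whose side contains $a^{-1}$. If $a\in L(J)$, then $a$ preserves both halfspaces of $J$. In that case $J$ separates neither $y$ from $ay$ nor $ay$ from $x$. This proves the second claim.

(3) If $H=H_x$, then $\chi_H$ is the exponent sum of $x$ modulo $2$, and the claim is clear. Let $H$ be inner and take an edge $[x,ay]$ as in (2). Join $y$ to $ay$ by a path in $C$ ending at $x$, followed by this edge. By Lemma~\ref{stab}(3), this path crosses no translate of $H$ other than $H$. So $\chi_H(a)=1$ exactly when $H$ separates $x$ from $y$, and (2) applies.
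\end{proof}

\begin{defi}
A \emph{basepoint} of $H\in\W$ is a letter $b$, split by $H$, such that $b\in L(K)$ for every $K\in\W$ transverse to $H$.
\end{defi}

The letter $a$ is a basepoint of $H_a$. If $b$ is a basepoint of $H$, then so is $b^{-1}$, and Lemma~\ref{split}(1) gives
\begin{equation}\label{base}
K\pitchfork H\iff b\in L(K)\qquad\text{for all }K\in\W.
\end{equation}
Taking $K=H_x$ for all letters $x$ shows that $L(H)=\lk(b)$.

\section{Collapses between blow-ups}

An action is \emph{blow-up-like} if its quotient is isomorphic to some $\Sal^\Pi$. Such an action has no inversions, and no hyperplane is transverse to one of its translates, because labels are oriented and no label is adjacent to itself.

\begin{lm}\label{canonical}
Let $c\colon Z\to\USal$ be the normalized lift of $c_\Pi$ to universal covers. Then $c$ is strong. Each $\bP\in\Pi$ labels exactly one inner hyperplane $H$. The partition of $H$ is $\bP$, and the basepoints of $\bP$ are basepoints of $H$.
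\end{lm}

\begin{proof}
The $1$-skeleton of $C$ projects isomorphically onto the graph formed by the regions and the edges labelled by $\Pi$. By \eqref{nest}, $C$ is therefore the dual of the pocset of sides of $\Pi$. So each $\bP$ labels exactly one inner hyperplane $H$, whose halfspaces $\hh,\hh^*$ contain the regions choosing $P,P^*$ respectively.

We check Lemma~\ref{criterion}(3) for a collapsed hyperplane. After translating, we have an inner hyperplane $H$ meeting some $H_a$ in a square with one side in $C$ and the opposite side in $aC$. Then $H$ and $aH$ both cross $aC$ and have the same label, so they are equal. Hence $c$ is strong.

Let $H$ have label $\bP$ and let $a\in P$. The labels $a$ and $\bP$ are not adjacent, so $H_a$ is not transverse to $H$. Edges labelled $a$ start at regions that choose $P$, so $a\in P(\hh)$. Thus $P\subseteq P(\hh)$, and likewise $P^*\subseteq P(\hh^*)$. In particular $H$ splits any basepoint $b$ of $\bP$. Lemma~\ref{split}(1), applied to the $H_x$ with $x\in\lk(b)$, gives $\lk(\bP)\subseteq L(H)$. These three inclusions between the parts of two partitions of $V^\pm$ must be equalities. Finally, if $K\in\W$ is transverse to $H$, then its label is adjacent to $\bP$, which means that $b\in L(K)$.
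\end{proof}

\begin{pro}\label{allstrong}
Every Salvetti collapse with blow-up-like domain is strong.
\end{pro}

\begin{proof}
Let $c'$ be a Salvetti collapse with domain $Z$. We use Notation~\ref{setup} for a canonical collapse $c$ of $Z$, and check Lemma~\ref{criterion}(3) for $c'$. Let $K$ survive $c'$, let $t$ be a step across $K$ in the range of $c'$, and let $H\pitchfork K$. After translating, $H,K\in\W$. Let $b$ be a basepoint of $H$.

We have $b\in L(K)\subseteq\Stab(K)$, so $t$ commutes with $b$ by Lemma~\ref{salvetti}(1). Hence $t=b^nu$ with $u\in\gen{\lk(b)}=\Stab(H)$, and it remains to show that $n=0$.

By Lemma~\ref{salvetti}(3), some hyperplane $J$ surviving $c'$ has $\chi_J(b)=1$. Choose it in $\W$. Then $J$ splits $b$, so $J\pitchfork K$ by Lemma~\ref{split}. Since $J$ and $K$ both survive $c'$, Lemma~\ref{salvetti}(2) gives $t\in\Stab(J)=\gen{L(J)}$. As $b^{\pm1}\notin L(J)$, the exponent sum $n$ of $b$ in $t$ is zero.
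\end{proof}

\begin{cor}\label{between}
Every collapse between blow-up-like actions is strong.
\end{cor}

\begin{proof}
Its composition with a canonical collapse is strong by Proposition~\ref{allstrong}, and strongness passes to invariant subfamilies.
\end{proof}

\section{Spatial cube complexes}

\begin{defi}\label{defspatial}
Let $X'$ be a locally $\cat$ cube complex with a two-sided hyperplane that does not cross itself. Cutting in half every cube crossed by this hyperplane gives a new cube complex, in which the hyperplane is replaced by two. Two hyperplanes of a complex $X$ form a \emph{redundant pair} if, up to isomorphism, they arise in this way.

An action of $A$ on $Z$ is \emph{cospatial} if $Z/A$ has no redundant pair and each hyperplane of $Z$ survives some strong Salvetti collapse. The quotient $Z/A$ is then a \emph{spatial cube complex}.
\end{defi}

A cospatial action has no inversions, and no hyperplane is transverse to one of its translates, since this is true of Salvetti-like actions. For such actions, redundancy can be read in $Z$.

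\begin{lm}\label{redundant}
Suppose that the action on $Z$ has no inversions and that no hyperplane is transverse to one of its translates. Then $Z/A$ has a redundant pair if and only if there are hyperplanes $H,K$ in distinct orbits, with halfspaces $\hh,\kk$, such that
\begin{equation}\label{slab}
N(H)\cap\hh=\hh\cap\kk=N(K)\cap\kk.
\end{equation}
In that case $H$ and $K$ are not transverse to each other, and they have the same transverse hyperplanes.
\end{lm}

\begin{proof}
If $Z/A$ is a subdivision, take for $H,K$ the two hyperplanes that replace one lift of the subdivided hyperplane, and for $\hh,\kk$ the halfspaces facing each other.

Conversely, assume \eqref{slab} and put $M=\hh\cap\kk$. A hyperplane is transverse to $H$ exactly when it crosses $M$, and the same holds for $K$. This proves the last assertion. We have $N(H)\cup N(K)\cong M\times[0,2]$, with $M$ as the middle slice. The set $U=M\times(0,2)$ is the union of the open cubes having a vertex in $M$, and it is open in $Z$.

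Suppose that $U$ meets $gU$. The intersection contains the interior of a maximal cube, which lies in neither $M$ nor $gM$. This cube is therefore crossed by one of $H,K$ and by one of $gH,gK$. These two hyperplanes are not transverse, for otherwise $H\pitchfork gH$. So they are equal, and $g$ stabilizes $H$ or $K$. Since there are no inversions, $g$ preserves $M$, hence $U$, and it preserves each half of $U$.

Distinct translates of $U$ are thus disjoint. We may then regard $[0,2]$ as a single edge in every translate of $M\times[0,2]$. This gives an invariant cube structure on $Z$ in which the remaining vertices keep their links. Its quotient is locally $\cat$. The long edges are dual to a two-sided hyperplane that does not cross itself, and subdividing along it gives back $Z/A$.
\end{proof}

\begin{pro}\label{blowupspatial}
Every blow-up-like action is cospatial.
\end{pro}

\begin{proof}
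The hyperplanes of $\Sal^\Pi$ labelled by $V$ survive $c_\Pi$. For $\bP\in\Pi$, collapse to $\Sal^{\{\bP\}}$, apply the automorphism in (B3), and then apply $c_{\{\bP\}}$. This lifts to a Salvetti collapse in which the hyperplanes labelled $\bP$ survive. All these collapses are strong by Proposition~\ref{allstrong}.

Suppose that there is a redundant pair, and take $H,K,\hh,\kk$ as in Lemma~\ref{redundant}. We use Notation~\ref{setup} for the canonical collapse. After translating, $\hh\cap\kk$ contains a vertex $x$ of $C$, and so $H,K\in\W$. If some $\hh_a$ were contained in $\hh\cap\kk$, one could leave $\hh_a$ along an edge dual to $H$ and also along an edge dual to $K$, forcing $H=H_a=K$. Hence $P(\hh)\cap P(\kk)=\emptyset$.

If $H$ and $K$ are both inner, their partitions are not adjacent, by \eqref{base}. The region $x$ then chooses disjoint sides of non-adjacent partitions, which is impossible. So we may assume that $K=H_a$, and then $\kk=\hh_a^*$. As $L(H)=L(K)$, we get $P(\hh)\subseteq P(\hh_a)=\{a\}$. Sides of Whitehead partitions have at least two elements, so $H$ is not inner. Thus $H=H_{a'}$ for some letter $a'$, and $P(\hh)=P(\hh_{a'}^*)$ contains $a'^{-1}$. This gives $a'=a^{-1}$, so $H$ and $K$ lie in one orbit, a contradiction.
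\end{proof}

We turn to the converse. In the next two lemmas, $Z$ is cospatial and $c\colon Z\to\USal$ is a normalized strong collapse.

\begin{lm}\label{hasbase}
Every $H\in\W$ has a basepoint.
\end{lm}

\begin{proof}
Choose a strong Salvetti collapse in which $H$ survives, and let $t$ be a step across $H$ in its range. Since $\chi_H(t)=1$, some $b\in V$ has odd exponent sum in $t$ and satisfies $\chi_H(b)=1$. So $H$ splits $b$, by Lemma~\ref{split}(3). If $K\in\W$ is transverse to $H$, then $t\in\Stab(K)=\gen{L(K)}$ by Lemmas~\ref{criterion} and~\ref{stab}. As $b$ has non-zero exponent sum in $t$, this forces $b\in L(K)$.
\end{proof}

\begin{lm}\label{key}
Let $H$ be inner, let $K\in\W\setminus\{H\}$ not be transverse to $H$, and let $\hh,\kk$ be halfspaces of $H,K$. Then $\hh\cap\kk=\emptyset$ if and only if $P(\hh)\cap P(\kk)=\emptyset$.
\end{lm}

\begin{proof}
The forward implication is clear. Suppose that the converse fails, and choose a counterexample for which $M=\hh\cap\kk\neq\emptyset$ is minimal under inclusion. Every side contains a basepoint, so neither of $\hh,\kk$ contains the other. Hence $\hh^*\cap\kk^*=\emptyset$, and so $N(H)\subseteq\kk$ and $N(K)\subseteq\hh$. In particular $\hh$ and $\kk$ both meet $C$. We will prove \eqref{slab}. Since $H$ and $K$ lie in distinct orbits by Lemma~\ref{stab}(3), this gives a redundant pair, a contradiction.

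Let $b\in P(\hh)$ be a basepoint of $H$. It is not in $P(\kk)$, and by \eqref{base} it is not in $L(K)$. So $b\in P(\kk^*)$, whereas $b^{-1}\in P(\hh^*)\subseteq P(\kk)$. Thus $K$ splits $b$. By Lemma~\ref{split}(1), every element of $\W$ transverse to $H$ is transverse to $K$. The same argument applies with $H$ and $K$ exchanged. In particular $L(H)=L(K)$, so $H$ and $K$ have a common stabilizer $G$, which preserves $M$.

We claim that every $J\in\W$ crossing $M$ is transverse to both $H$ and $K$. If not, it is transverse to neither. Let $\jj$ be the halfspace of $J$ disjoint from $N(K)$. It is connected and meets $M$, so $\jj\subseteq\kk$. Then $P(\hh)\cap P(\jj)=\emptyset$, while $\hh\cap\jj=M\cap\jj$ is non-empty and smaller than $M$. This contradicts minimality.

Suppose that $N(H)\cap\hh\neq M$. As $M$ is connected, some edge of $M$ starts in $N(H)$ and ends outside it. By Lemma~\ref{stab}(2), after translating by $G$ we may assume that this edge starts in $C$. By the claim its hyperplane is transverse to $H$, so the edge lies in $N(H)$, which is absurd. Hence $N(H)\cap\hh=M$, and in the same way $N(K)\cap\kk=M$.
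\end{proof}

\begin{pro}\label{spatialblowup}
Let $c$ be a strong Salvetti collapse with cospatial domain $Z$, normalized as in Notation~\ref{setup}. The partitions of the inner hyperplanes form a set $\Pi$ of pairwise compatible Whitehead partitions, and there is an isomorphism $Z/A\cong\Sal^\Pi$ under which $c$ induces $c_\Pi$. In particular, cospatial actions are blow-up-like.
\end{pro}

\begin{proof}
Let $H$ be inner. We check the conditions of Definition~\ref{defwhitehead} for its partition. Condition (1) follows from Lemma~\ref{hasbase} and \eqref{base}. Condition (2) is Lemma~\ref{split}(1) for the hyperplanes $K=H_x$. If $x\in P(\hh)$ and $y\in P(\hh^*)$, then $\hh_x\cap\hh_y=\emptyset$, so $H_x$ and $H_y$ are not transverse. This is (3). For (4), let $\hh$ be either halfspace of $H$ and let $b\in P(\hh)$. Both $\hh$ and $\hh_b^*$ contain a vertex of $C$, and $C\subseteq\hh_b^*$. By Lemma~\ref{key}, $P(\hh)$ meets $P(\hh_b^*)$, so it contains a letter other than $b$.

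Label each inner hyperplane by its partition, and each $H_a$ by $a$. By \eqref{base}, two elements of $\W$ are transverse exactly when their labels are adjacent. If two distinct inner hyperplanes are not transverse, exactly one of the four intersections of their halfspaces is empty. By Lemma~\ref{key}, the same holds for the sides of their partitions. So the partitions of the inner hyperplanes are pairwise distinct and compatible.

The vertices of $Z/A$ correspond to those of $C$. By the Helly property, these correspond to the choices of one halfspace of each inner hyperplane such that the chosen halfspaces meet pairwise. By the previous paragraph and Lemma~\ref{key}, such choices are exactly the regions of $\Pi$. The edges of $C$ join the regions that differ at one partition. By Lemma~\ref{split}(2), the other edges of $Z/A$ are the edges labelled by letters in Definition~\ref{defblowup}. So $Z/A$ and $\Sal^\Pi$ have the same labelled $1$-skeleton.

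Parallel edges of $Z/A$ have the same oriented label, by Lemma~\ref{stab}(3) and the absence of inversions. Edges at a vertex of $C$ span a cube exactly when their hyperplanes are pairwise transverse, that is, when their labels are pairwise adjacent. Hence $Z/A$ and $\Sal^\Pi$ also have the same cubes. The collapsed hyperplanes are those labelled by $\Pi$, and $c$ preserves the labels in $V^\pm$, so $c$ induces $c_\Pi$.
\end{proof}

\begin{lm}\label{unique}
Two collapses $c_1,c_2\colon Z\to Y$ between the same cospatial actions collapse the same hyperplanes.
\end{lm}

\begin{proof}
Suppose that some hyperplane survives $c_1$ but not $c_2$. Compose both maps with a Salvetti collapse of $Y$ in which it survives, and normalize. We may thus assume that $Y=\USal$ and, using Notation~\ref{setup} for $c_1$, that $c_2$ collapses $H_v$ for some $v\in V$. The collapse $c_1$ is strong by Propositions~\ref{spatialblowup} and~\ref{allstrong}.

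Choose $K\in\W$ whose orbit is sent by $c_2$ to the orbit of the hyperplane dual to $[1,v]$. Then $\chi_K$ is the exponent sum of $v$ modulo $2$, so $K$ splits only $v^{\pm1}$. As $K$ is not a translate of $H_v$, it must be inner. Its partition is a Whitehead partition, so there are letters $x\in P(\kk)$ and $y\in P(\kk^*)$ different from $v^{\pm1}$. These letters are not split. Hence $\hh_{x^{-1}}\subseteq\kk$, and
\[
x\kk^*\subseteq x\hh_{x^{-1}}^*=\hh_x\subsetneq\kk.
\]
In the same way $y\kk\subsetneq\kk^*$. So $g=xy$ satisfies $g\kk\subsetneq\kk$.

Only finitely many hyperplanes separate two vertices, so each vertex $z$ lies in $g^n\kk\setminus g^{n+1}\kk$ for some $n\in\ZZ$. Then $g^{n+1}K$ separates $z$ from $gz$. Taking $z\in c_2^{-1}(1)$, we find that the path $1,x,xy$ in $\USal$ has an edge labelled $v^{\pm1}$. This is a contradiction.
\end{proof}

\begin{defi}\label{defnerve}
An action of $A$ on $Z$ is \emph{untwisted} if, for some vertex $z$, the distance
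\[
d\big(\mu(g_1,g_2,g_3)\,z,\ \mu(g_1z,g_2z,g_3z)\big)
\]
is bounded independently of $g_1,g_2,g_3\in A$. Here the first median is taken in $\USal$ and the second in $Z$. Medians are Lipschitz, so the condition is independent of $z$, and of the choice of base vertex used to identify $A$ with the vertex set of $\USal$.

Let $\overline{\mathcal C}$ be the category whose objects are the untwisted cospatial actions of $A$ and whose arrows are the strong collapses, both taken up to equivariant isomorphism. Its \emph{nerve} $\mathcal N$ has a vertex for each object, and a $k$-simplex for each sequence of $k$ composable non-identity arrows.
\end{defi}

By Proposition~\ref{spatialblowup} and Corollary~\ref{between}, every collapse between cospatial actions is strong, so arrows can be composed. By Lemma~\ref{unique}, there is at most one arrow from one object to another. Moreover, a composition $Z\to Y\to Z$ collapses no hyperplane, again by Lemma~\ref{unique}. So $\overline{\mathcal C}$ is a poset, and $\mathcal N$ is its simplicial complex.

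\begin{thm}\label{main}
Precomposition defines an action of $\unt(A_\Gamma)$ on untwisted cospatial actions, and hence an action on $\mathcal N$ by combinatorial isomorphisms. The complexes $K_\Gamma$ and $\mathcal N$ are isomorphic, by an $\unt(A_\Gamma)$-equivariant isomorphism that preserves the order on vertices.
\end{thm}

\begin{proof}
A marked blow-up $(\Sal^\Pi,m)$ determines an action of $A$ on its universal cover $Z$, through $m^{-1}$. By Propositions~\ref{blowupspatial} and~\ref{spatialblowup}, this gives a bijection between marked blow-ups up to marking-preserving isomorphism and cospatial actions up to equivariant isomorphism.

Let $c\colon Z\to\USal$ lift $c_\Pi$, and choose $z\in c^{-1}(1)$. Then $c(gz)=\varphi(g)$, where $\varphi$ represents $(c_\Pi)_*\circ m^{-1}$. The map $c$ preserves medians. It is a quasi-isometry, being equivariant for two proper cocompact actions. Applying $c$ to the condition in Definition~\ref{defnerve} therefore turns it into the condition in Theorem~\ref{cmp}. So the action is untwisted if and only if $[\varphi]\in\unt(A)$, that is, if and only if $m$ is untwisted. Our bijection thus matches the vertices of $K_\Gamma$ with those of $\mathcal N$.

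Replacing $m$ by $\psi\circ m$ precomposes the action with $\psi^{-1}$. This depends only on $[\psi]$ up to equivariant isomorphism, and it preserves strong collapses. Hence $\unt(A)$ acts on $\overline{\mathcal C}$ and on $\mathcal N$, and the bijection is equivariant.

It remains to compare the orders. A marking-preserving collapse between marked blow-ups lifts to an equivariant collapse, which is strong by Corollary~\ref{between}. Conversely, let $Z\to Y$ be an arrow of $\overline{\mathcal C}$, and compose it with a Salvetti collapse of $Y$. The composition is strong by Proposition~\ref{allstrong}. By Proposition~\ref{spatialblowup}, it induces a canonical collapse for some identification of $Z/A$ with a blow-up. By (B2), the marking-preserving map $Z/A\to Y/A$ is therefore the collapse of a subfamily of a tree-like family. The two posets are equivariantly isomorphic, and so are $K_\Gamma$ and $\mathcal N$.
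\end{proof}

\end{document}
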